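\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\C{{\sf C}} \def\hC{\widehat{\sf C}}
\def\ep{\varepsilon} \def\vt{\vartheta} \def\wt{\widetilde} \def\ov{\overline}
\def\pf{\noindent{\it Proof.} } \def\endpf{$\quad\square$\medskip}
\def\be{\begin{equation}} \def\ee{\end{equation}}

\begin{document}

\title[Minors of cotangent matrices]{Minors of cotangent matrices, simple zeros,\\ and the generalized Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

A reader who sees simple zeros and the generalized Riemann hypothesis (GRH) in one title should be told at once that neither is proved here. Our subject is a theorem of Lewis and Zagier~\cite{LZ}, which expresses GRH for a Dirichlet $L$-series as the unboundedness of a quotient of two determinants of cotangent sums. We find the asymptotic behavior of this quotient, which under GRH is logarithmic. Most of the paper, however, concerns what happens when rows and columns are deleted. It turns out that nearly all of them can be, that the logarithm may then become a power of the size of the matrix, and that the exponent of this power records more than GRH.

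Let $\chi$ be the primitive character modulo~4 and $L(s)$ its $L$-series; GRH will always refer to this series. (Other characters are treated in Section~\ref{sec:other}.) The numbers
$$ c_{m,n}=\frac4\pi\int_0^\infty S(mx)\,S(nx)\,\frac{dx}{x^2}\,,\qquad\text{where } S(x)=\sum_{0<j\le x}\chi(j),$$
are finite sums of cotangents of rational multiples of $\pi$ \cite[\S2]{LZ}. For a finite set $A$ of positive integers with largest element $N$ we put
$$ \C_A=(c_{m,n})_{m,n\in A}\,,\qquad \hC_A=\begin{pmatrix}\C_A&\mathbf a\\ \mathbf a^t&4N/\pi\end{pmatrix},\qquad R(A)=N\,\frac{\det\C_A}{\det\hC_A}\,,$$
where $\mathbf a$ is the column of elements of $A$. We write $R(N)$ for $R(\{1,\dots,N\})$. The main theorem of \cite{LZ} says that $R(N)$ tends to infinity if GRH is true and is bounded if it is false. No rate is proved there, but the computed values for $N\le10^5$ lie close to $5.18\log N$.

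For any increasing sequence $a_1<a_2<\cdots$ of positive integers we set
$$ A_K=\{a_1,\dots,a_K\},\qquad R_K=R(A_K).$$
Our first result determines the sequences that can take the place of $1,2,3,\dots$.

\begin{theorem}\label{T1} The following two statements are equivalent.
\begin{itemize}
\item[(a)] $R_K$ tends to infinity.
\item[(b)] GRH holds and $a_{k+1}/a_k$ tends to $1$.
\end{itemize}
\end{theorem}

To describe the rate, let $\rho$ run over the distinct non-trivial zeros of $L(s)$, with multiplicities $m_\rho$, and put
$$ \beta=\prod_{\Re\rho>1/2}\Bigl|1-\frac1\rho\Bigr|^{2m_\rho},\qquad \Sigma=\sum_{\Re\rho=1/2}\frac{m_\rho^2}{|\rho|^2}\,,\qquad \kappa=\frac\pi{4\Sigma}\,.$$
Thus $0<\beta\le1$, and $\beta=1$ if and only if GRH holds.

\begin{theorem}\label{T2} There is a constant $c_0>0$ with the following property. If $\log(a_{k+1}/a_k)\le\exp\bigl(-c_0(\log\log a_k)^2\bigr)$ for all large $k$, then, unconditionally,
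$$ \frac{\pi}{4R_K}=1-\beta+\frac{\beta\,\Sigma+o(1)}{\log a_K}\qquad(K\to\infty).$$
In particular, $R(N)\sim\kappa\log N$ if GRH is true, and $R(N)\to\pi/(4-4\beta)$ if it is false.
\end{theorem}

If all zeros are simple and on the critical line, then $\Sigma=\log\frac4\pi+\Gamma'(1)+2\frac{L'}L(1)=0.1555\ldots$ and $\kappa=5.04\ldots$, a little below the fitted slope. By making the gaps about as large as the theorem permits, we get from GRH alone a sequence with $R_K\gg\exp(c\sqrt{\log K})$. So we may ask how large $R$ can be for matrices of a given size. Let
$$R^*(K)=\sup_{|A|\le K}R(A).$$

\begin{theorem}\label{T3}
{\rm(a)} For every sequence and every $\ep>0$ we have $R_K\le K^{1/2+\ep}$ for infinitely many $K$.

{\rm(b)} If $L(s)$ has a non-trivial zero of multiplicity $m$, then $R^*(K)\ll K^{1.98/(m+1.98)}$. Hence $R^*(K)\ll K^{2/3}$ unconditionally, and $R^*(K)\ll K^{0.498}$ unless all non-trivial zeros are simple and on the critical line.
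\end{theorem}

Whether powers of $K$ actually occur is decided by the negative moments of $L(s)$. Put
$$ \vt=\sup\Bigl\{\,p\ge0\;:\;\int_{\Re s=1/2}\Bigl|\frac s{L(s)}\Bigr|^p\,\frac{|ds|}{|s|^2}<\infty\Bigr\}.$$
Then $\vt\le1/m_\rho$ for every zero on the critical line. One expects $\vt=1$. This follows if $\int_0^T|L(\frac12+it)|^{-p}dt\ll T^{1+\ep}$ for $0<p<1$, which is a weak form of the analogue for $L(s)$ of Gonek's conjecture \cite{Go,BF}. For $|A|\ge2$ we define the {\it length} $\ell(A)=\log(\max A/\min A)$ and the {\it mesh} $h(A)$, the largest value of $\log(a'/a)$ for consecutive elements $a<a'$ of $A$.

\begin{theorem}\label{T4}
{\rm(a)} We have $R^*(K)\gg K^\delta$ for some $\delta>0$ if and only if GRH holds and $\vt>0$.

{\rm(b)} Let $0<p\le1$. The bound $R(A)\gg_\ep\min\bigl(\ell(A),h(A)^{\ep-p}\bigr)$ holds for all $A$ and all $\ep\in(0,p)$ if and only if GRH holds and $\vt\ge p$.

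{\rm(c)} Assume GRH and $\vt=1$, and let $\log(a_{k+1}/a_k)\asymp k^{\alpha-1}$. Then
$$ R_K\sim\kappa\log a_K\asymp K^\alpha\quad(0<\alpha<\tfrac12),\qquad R_K=K^{1-\alpha+o(1)}\quad(\tfrac12\le\alpha<1).$$
\end{theorem}

For example, keep only the rows and columns indexed by the partition numbers, for which $\alpha=\frac12$. If GRH holds and $\vt=1$, then $R_K=K^{1/2+o(1)}$, and no sequence sustains a larger exponent. Conversely, this rate of growth, along any family of sets, implies both GRH and the simplicity of all the zeros. For individual sets our bounds do not meet: we do not know whether $2/3$ in Theorem~\ref{T3}(b) can be replaced by $\frac12+\ep$.

The closest earlier work concerns the Nyman--Beurling distance $d_N$ for $\zeta(s)$, formed with the dilations $1/n$ instead of $n/N$. There B\'aez-Duarte, Balazard, Landreau and Saias \cite{BBLS} and Burnol \cite{Bu2} proved lower bounds of order $1/\log N$ for $d_N^2$ (see \cite{dR} for other $L$-functions). Balazard and de Roton \cite{BR} showed that the Riemann hypothesis gives $d_N^2\ll(\log N)^{-1/2+\ep}$. Bettin, Conrey and Farmer \cite{BCF} matched the lower bound under a further hypothesis on $\sum|\zeta'(\rho)|^{-2}$. The best choice of a given number of dilations was explored numerically in \cite{LR}. Our upper bound for $R_K$ in Theorem~\ref{T2} is an adaptation of Burnol's argument, and the role of $\beta$ goes back to \cite{Bu1}. We know of no counterpart of Theorems~\ref{T3} and~\ref{T4} in the literature.

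Theorems \ref{T1}, \ref{T2} and \ref{T3}(a) are proved in \S\ref{sec:line}, Theorem \ref{T3}(b) in \S\ref{sec:sparse}, and Theorem \ref{T4} in \S\ref{sec:neg}.

\section{Properties of the numbers $R(A)$}\label{sec:prop}

In this section we express $R(A)$ as a distance and show that it cannot be large unless $A$ has many elements near its maximum. We write $s=\sigma+it$ and $\gamma=\Im\rho$. Implied constants may depend on $\ep$, which is positive and arbitrarily small.

We use the following standard facts \cite[Ch.~5]{IK}. For $n\in\Z$ there are $O(\log(|n|+2))$ zeros with $|\gamma-n|\le3$, counted with multiplicity, and, with the same convention,
\be\label{LL} \frac{L'}L(s)=\sum_{|\gamma-n|\le3}\frac1{s-\rho}+O\bigl(\log(|n|+2)\bigr)\qquad(\tfrac12\le\sigma\le2,\ |t-n|\le2).\ee
We have $L(s)\ll|s|^{1/3}$ for $\sigma\ge\frac12$. Under GRH, $L(s)\ll|s|^\ep$ for $\sigma\ge\frac12$ and $1/L(s)\ll|s|^\ep$ for $\sigma\ge\frac12+\ep$. By Perron's formula, GRH therefore gives
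\be\label{partial} \sum_{n\le x}\chi(n)n^{-s},\quad\sum_{n\le x}\mu(n)\chi(n)n^{-s}\;\ll\;(x|s|)^\ep\qquad(\sigma=\tfrac12).\ee

For a function or measure on $\R$ put $\wt f(s)=\int e^{-(s-1/2)u}f(u)\,du$. On the critical line let $d\omega=dt/(2\pi|s|^2)$. This is the harmonic measure of the half-plane $\sigma>\frac12$ at $s=1$. The norms of $L^2(\R)$ and $L^2(\omega)$ are related by $\|f\|=\|s\wt f\|_\omega$, and $f\mapsto\wt f$ maps $L^2(0,\infty)$ onto the Hardy space $H^2$ of the half-plane. Let $\xi(u)=e^{-u/2}$ and $g(u)=e^{-u/2}S(e^u)$ for $u\ge0$, both being $0$ for $u<0$. Then
$$ \wt\xi(s)=1/s,\qquad \wt g(s)=G(s):=L(s)/s.$$
The function $G\in H^2$ continues across the critical line and does not decay exponentially on the real axis, so it has no singular inner factor (cf.~\cite[\S3.3]{LZ}, \cite[Ch.~II]{Ga}). Thus $G=BG_0$, where $G_0$ is outer and $B$ is a Blaschke product with $B(1)=\sqrt\beta$. Both factors continue across the line. We put $U(A)=\{\log(N/a):a\in A\}$ and
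$$ d(A)=\min_\nu\|\xi-g*\nu\|=\min_\nu\|1-L\wt\nu\|_\omega\,,\qquad d_0(A)=\min_\nu\|1-sG_0\wt\nu\|_\omega\,,$$
where $\nu$ runs over the complex measures on $U(A)$. Deleting elements of $A$ other than $N$ can only increase these distances.

\begin{proposition}\label{P1} We have $\dfrac\pi{4R(A)}=d(A)^2=1-\beta+\beta\,d_0(A)^2$. In particular, if GRH fails then $R(A)$ is bounded independently of $A$.
\end{proposition}

\pf By \cite[\S3.2]{LZ}, with $x=e^{-u}$, the functions $e^{-u/2}S(ae^u/N)$ $(a\in A)$ and $\xi$ are linearly independent with Gram matrix $\frac\pi{4N}\hC_A$. Gram's formula gives the first equality. Since $|B|=1$ on the line, and integration against $\omega$ is evaluation at $s=1$, expanding the squares gives
$\|1-sBG_0\wt\nu\|_\omega^2=1-\beta+\|\sqrt\beta-sG_0\wt\nu\|_\omega^2$. This proves the second. \endpf

\begin{proposition}\label{P2}
{\rm(i)} There are $a,a'\in A$ with $N/a=3+O(d(A)^2)$ and $N/a'=5+O(d(A)^2)$.

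{\rm(ii)} Assume GRH. If $X$ is large and $A$ has at most $X/4$ elements in $[N/3X,N]$, then $R(A)\ll X^{1+\ep}$.
\end{proposition}

\pf Let $\nu$ be optimal and $r=\xi-g*\nu$. Put $M(x)=\sum_{n\le x}\mu(n)\chi(n)$ and $P(x)=\int_{[0,\log x]}e^{u/2}d\nu(u)$. The step function $P$ jumps only at the points $N/a$. M\"obius inversion gives
$$ M(x)-P(x)=\sum_{n\le x}\mu(n)\chi(n)\sqrt{x/n}\;r(\log(x/n)).$$
Hence $\int_1^6|M-P|^2dx\ll d(A)^2$, and (i) follows because $M$ jumps at 3 and at 5.

Under the hypothesis of (ii), there are $\gg X$ odd squarefree $n\in[X,2X]$ such that $P$ is constant on $(n-\frac12,n+\frac12)$. Fix a smooth odd function $\psi$ supported in $(-\frac12,\frac12)$ with $\int_0^{1/2}\psi=1$. Let $\phi(x)=\sum\mu(n)\chi(n)\psi(x-n)$, summed over these $n$, and $\Phi(s)=\int\phi(x)x^sdx$. Then
$$ X\ll\int(M-P)\,\phi\,dx=\frac1{2\pi}\int_{-\infty}^\infty\frac{\wt r(s)}{L(s)}\,\Phi(s)\,dt,$$
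first for $\sigma=2$ and then, by shifting the line, for $\sigma=\frac12+\ep$. On this line Plancherel's theorem gives $\int|\wt r|^2dt\ll d(A)^2$ and $\int|s|^{2j}|\Phi|^2dt\ll X^{3+2\ep+2j}$ for $j=0,1$. By H\"older's inequality the last bound also holds for $j=\ep$. Therefore $X\ll d(A)X^{3/2+2\ep}$. \endpf

\section{The connection with the zeros on the critical line}\label{sec:line}

In the first subsection we state two estimates for $d_0(A)$ and draw the consequences. The other two subsections contain their proofs.

\subsection{Length, mesh, and the small values of $L(s)$}
We measure how often $L(s)$ is small by
$$ W(\eta)=\int\log^2\bigl(1+\eta/|G|\bigr)\,d\omega\qquad(0<\eta\le1).$$

\begin{proposition}\label{P3} As $\ell\to\infty$ we have $d_0(A)^2\ge(\Sigma+o(1))/\ell$, uniformly for $\ell(A)\le\ell$.
\end{proposition}

\begin{proposition}\label{P4} Let $0<\lambda<\frac12$ be such that $L(s)\ll|s|^\lambda$ on the critical line. Suppose that $\ell=\ell(A)\ge1$ and $h=h(A)\le1$, and put $\eta=h^{1-\lambda}$. Then $d_0(A)^2\ll1/\ell+W(\eta)$. If $\ell\to\infty$ and $\ell\,W(\eta)\to0$, then $d_0(A)^2\le(\Sigma+o(1))/\ell$.
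\end{proposition}

We can always take $\lambda=\frac13$, and under GRH we can take $\lambda$ arbitrarily small.

\begin{proposition}\label{P5} We have $W(\eta)\ll\exp(-c\sqrt{\log(1/\eta)})$ for some $c>0$, and $W(\eta)\ll_p\eta^p$ for $0<p<\vt$.
\end{proposition}

\pf The second bound follows from $\log^2(1+x)\ll_px^p$. For the first, integrate \eqref{LL} horizontally to get
$$ \log^+\frac1{|G(s)|}\le\sum_{|\gamma-n|\le3}\log^+\frac1{|t-\gamma|}+O(\log(|n|+2))\qquad(\sigma=\tfrac12,\ n\le t\le n+1).$$
For $r\ge1$ the right side has norm $O(r\log(|n|+2))$ in $L^r(n,n+1)$. So $\log^+(1/|G|)$ has norm $O(r^2)$ in $L^r(\omega)$. Cauchy's inequality now gives $W(\eta)\ll\eta+\omega\{|G|<\sqrt\eta\}^{1/2}$. We conclude by Chebyshev's inequality, with $r$ a small multiple of $\sqrt{\log(1/\eta)}$. \endpf

\noindent{\it Proof of Theorem \ref{T1}.} Assume (b) and let $0<\delta<1$. After deleting finitely many terms we have $h(A_K)\le\delta$. So $\limsup d(A_K)^2\ll W(\delta^{2/3})$, which tends to 0 with $\delta$.

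Now assume (a). Then GRH holds. By repeated use of Proposition~\ref{P2}(i), for fixed $i,j\ge0$ and $K\to\infty$ some term of the sequence equals $(1+o(1))\,a_K/(3^i5^j)$. In particular $a_{k+1}/a_k\le4$ for large $k$. Given $\ep$, the irrationality of $\log5/\log3$ provides an interval $[b,b+2]$ in which the numbers $i\log3+j\log5$ are $\ep$-dense. For every large $x$ there is a $K$ with $\log(a_K/x)\in[b,b+2]$, and hence a term $a_k$ with $|\log(a_k/x)|\le2\ep$. Thus $a_{k+1}/a_k\to1$. \endpf

\noindent{\it Proof of Theorem \ref{T2}.} We must show that $d_0(A_K)^2\log a_K\to\Sigma$. The lower bound is Proposition~\ref{P3}. For the upper bound apply Proposition~\ref{P4}, with $\lambda=\frac13$, to $A_K\cap[a_K^\delta,a_K]$ for a fixed small $\delta$. Here $\ell\sim(1-\delta)\log a_K$, and $W(\eta)\ll(\delta\log a_K)^{-2}$ if $c_0=6/c^2$ with $c$ as in Proposition~\ref{P5}. Finally let $\delta\to0$. \endpf

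\noindent{\it Proof of Theorem \ref{T3}}(a). Suppose that $0<\ep<\frac12$ and $R_K>K^{1/2+\ep}$ for all large $K$. Then GRH holds. Proposition~\ref{P2}(ii), with $X=K^{(1+\ep)/2}$, shows that
$$\log a_K\le\log a_{K-\lfloor X/4\rfloor}+\log3X$$
for all large $K$. Iterating, we get $\log a_K\ll K^{(1-\ep)/2}\log K$. But $R_K\ll\log a_K$ by Proposition~\ref{P3}, a contradiction. \endpf

\subsection{Proof of Proposition \ref{P3}}\label{sec:lower}
We follow Burnol \cite{Bu2}, whose method is modelled on that of Grenander and Rosenblatt \cite{GR}. Let $Z$ be the set of zeros on the critical line with $|\gamma|<Q$, for a fixed $Q\ge0$. Let $p_j$ be the orthonormal Legendre polynomials on $[0,1]$, so that $\sum_{j<m}p_j(0)^2=\sum_{j<m}(2j+1)=m^2$. The functions
$$ e_{\rho,j}(u)=\ell^{-1/2}\,p_j(u/\ell)\,e^{i\gamma u}\,\mathbf 1_{[0,\ell]}(u)\qquad(\rho\in Z,\ 0\le j<m_\rho)$$
have Gram matrix $I+O_Q(1/\ell)$.

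Regard functions on the critical line as functions of $t$. The quotient $\phi=G_0/\ov{G_0}$ is smooth and of modulus 1, also at the zeros. For real $x$ define $k_x\in L^2(\R)$ by
$$ \wt k_x(t)=\frac{1-e^{-i\ell(t-x)}\,\ov{\phi(x)}\phi(t)}{i(t-x)}=\frac{1-e^{-i\ell(t-x)}}{i(t-x)}+e^{-i\ell(t-x)}\,b_x(t),\quad b_x(t)=\frac{1-\ov{\phi(x)}\phi(t)}{i(t-x)}\,.$$
Here $b_x$ is a smooth $L^2$-valued function of $x$, independent of $\ell$. Let $\wt f=G_0\wt\nu$ with $\nu$ supported in $[0,\ell]$. Then $f$ is supported in $[0,\infty)$, while $e^{i\ell t}\ov\phi\wt f=e^{i\ell t}\ov{G_0}\wt\nu$ is the transform of a function supported in $(-\infty,0]$. The principal value integral against $dt/(2\pi i(x-t))$ multiplies functions of these two kinds by $\frac12$ and $-\frac12$. Hence $\langle f,k_x\rangle=\wt f(\frac12+ix)$.

It follows that the vectors $e^*_{\rho,j}=\ell^{-1/2}p_j\bigl(\frac1{i\ell}\frac\partial{\partial x}\bigr)k_x\big|_{x=\gamma}$ are orthogonal to all such $f$. The transform of $e^*_{\rho,j}-e_{\rho,j}$ is $\ell^{-1/2}e^{-i\ell(t-\gamma)}p_j(1)b_\gamma(t)$, up to an error of norm $O_Q(\ell^{-3/2})$. So the Gram matrix of the $e^*_{\rho,j}$ tends to $I$, and the Riemann--Lebesgue lemma gives $\langle\xi,e^*_{\rho,j}\rangle=\ell^{-1/2}(p_j(0)/\rho+o(1))$. Projecting $\xi$ onto their span, we obtain $\ell\,d_0(A)^2\ge\sum_{\rho\in Z}m_\rho^2/|\rho|^2+o(1)$. Now let $Q\to\infty$. \endpf

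\subsection{Proof of Proposition \ref{P4}}
We first show that functions of small norm may be used in place of measures on $U(A)$.

\begin{lemma}\label{L1} For every $\nu\in L^2(0,\ell)$ we have $d_0(A)\le\|1-sG_0\wt\nu\|_\omega+O(\eta\|\nu\|)$.
\end{lemma}

\pf Form $\nu^*$ by moving the mass of $\nu$ on each interval $I_j=[jh,(j+1)h)$ to a point of $U(A)$ within $h$ of $jh$. Then $\nu-\nu^*=\Psi'$ with $\Psi=\sum\Psi_j$, where $\Psi_j$ is supported within $h$ of $jh$ and has total variation $\ll h^{1/2}\|\nu\|_{L^2(I_j)}$. Therefore
$$\|\Psi\|\ll h\|\nu\|,\qquad\|\Psi(\cdot+y)-\Psi\|^2\ll\min(|y|,h)\,h\,\|\nu\|^2.$$
Integrating the second bound against $|y|^{-1-2\lambda}dy$, we get $\int|s|^{2\lambda}|\wt\Psi|^2dt\ll\eta^2\|\nu\|^2$. The lemma follows because $|G_0\cdot(\wt\nu-\wt{\nu^*})|\le|L\wt\Psi|$ on the line. \endpf

We treat the high and the low zeros separately. With $Q$ and $Z$ as in \S\ref{sec:lower}, put
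$$ \Pi(s)=\prod_{\rho\in Z}(1-\rho/s)^{m_\rho},\qquad F=G_0/\Pi,\qquad \Omega_y(s)=\sup_{|v|\le y}\log\Bigl|\frac{F(s+iv)}{F(s)}\Bigr|\quad(\sigma=\tfrac12).$$
Both $\Pi$ and $F$ are bounded outer functions. In the rest of this subsection, constants depend on $Q$ only where indicated.

\begin{lemma}\label{L2} For $r\in\{2,6\}$ and $y>0$ we have $\int\Omega_y^r\,d\omega\ll(1+Q)^{-1/2}y+O_Q(y^{3/2})$.
\end{lemma}

\pf For $y\ge1$ this follows from $\Omega_y\le\log(\|F\|_\infty/|F|)$ and the proof of Proposition~\ref{P5}. For $y\le1$ and $n\le t\le n+1$, formula \eqref{LL} and the equality $|F|=|L/(s\Pi)|$ give
$$ \Omega_y(s)\le\sum_{|\gamma-n|\le3,\ |\gamma|\ge Q}\log\Bigl(1+\frac y{|t-\gamma|}\Bigr)+O_Q\bigl(y\log(|n|+2)\bigr).$$
The finitely many zeros off the line with $|\gamma|<Q$ have been absorbed in the error term. Since $\int_\R\log^r(1+y/|t|)\,dt\ll y$, the sum contributes $\ll y\sum_{|n|\ge Q-3}\log^r(|n|+2)/(1+n^2)$, as required. \endpf

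\begin{lemma}\label{L3} For any $\ell\ge1$ and $0<\eta\le1$ there is a $\nu\in L^2(0,\ell)$ such that $|s\wt\nu|\ll1/(|F|+\eta)$ on the critical line and, with a suitable constant $C_Q$,
$$ \|1-sF\wt\nu\|_\omega\ll\Delta:=(1+Q)^{-1/4}\ell^{-1/2}+C_Q\bigl(\ell^{-3/4}+W(\eta)^{1/2}\bigr).$$
Moreover $\eta^2\|\nu\|^2\ll_QW(\eta)$.
\end{lemma}

\pf We replace $|F|$ by a slowly varying majorant, a device familiar from Beurling--Malliavin theory. On the critical line put
$$ w(s)=\sup_{v\in\R}\,\bigl\{\log(|F(s+iv)|+\eta)-|\ell v|^{1/2}\bigr\}.$$
This function is bounded, it satisfies $|w(s+iv)-w(s)|\le|\ell v|^{1/2}$, and
$$ 0\le w-\log|F|\le\log(1+\eta/|F|)+\sup_v\,\bigl(\Omega_{|v|}-|\ell v|^{1/2}\bigr).$$
Splitting the range of $|\ell v|$ dyadically, we see that the square of the last supremum is at most $\Omega_{1/\ell}^2+\sum_{j\ge1}4^{1-j}\,\Omega_{2^j/\ell}^6$. Since $|F|\gg_Q|G|$, Lemma~\ref{L2} gives $\|w-\log|F|\|_\omega\ll\Delta$.

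If $D$ is the logarithm of an outer function, then Parseval's identity in the disc gives
\be\label{conj} \|D\|_\omega\le\sqrt2\,\|\Re D\|_\omega+|D(1)|.\ee
Let $H$ be the outer function with $\log|H|=w$ and $F(1)/H(1)>0$. Write $F/H=e^q$ with $q(1)$ real. Then $\Re q\le0$, and $\|q\|_\omega\ll\Delta$ by \eqref{conj}. For real $v$ put $y=v/\ell$ and
$$ D_v(s)=E(s)-E(s+iy)-q(s)+q(s+iy),\qquad\text{where } E(s)=\log(sF(s)).$$
By \eqref{conj} we have $E/s\in H^2$, so $E(1)-E(1+iy)\ll_Q|y|$. On the critical line, the real part of $E(s)-E(s+iy)$ is at most $2|y|+\Omega_{|y|}(s)+\Omega_{|y|}(s+iy)$ in absolute value. Translation by $iy$ has norm at most $1+2|y|$ on $L^2(\omega)$. Hence \eqref{conj}, Lemma~\ref{L2} and the regularity of $w$ give
\be\label{Dv} \|D_v\|_\omega\ll(1+|v|)^2\Delta,\qquad |e^{D_v(s)}|=\Bigl|\frac{sH(s)}{(s+iy)H(s+iy)}\Bigr|\le(1+2|v|)\,e^{|v|^{1/2}}.\ee

Fix a function $k$ with $k(v)\ll e^{-2|v|^{1/2}}$ and $\int k=1$ such that $\theta(x)=\int k(v)e^{-ivx}dv$ is supported in $[-1,1]$. (A multiple of $\prod_{j\ge1}\sin(\delta_jv)/(\delta_jv)$ with $\delta_j=\frac13j^{-3/2}$ will do.) As $1/H$ is bounded, $1/(sH)=\wt f$ for some $f\in L^2(0,\infty)$. Put $\nu(u)=f(u)\theta(u/\ell)$. Then
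$$ s\wt\nu=\frac1H\int k(v)\,e^{D_v}\,dv,\qquad 1-sF\wt\nu=(1-e^q)-e^q\int k(v)\,(e^{D_v}-1)\,dv.$$
The first two claims follow from \eqref{Dv} and $|e^z-1|\le|z|\max(1,|e^z|)$. The last follows from the first, because $x/(1+x)\le\log(1+x)$. \endpf

Lemmas \ref{L1} and \ref{L3}, with $Q=0$, prove the first assertion of Proposition~\ref{P4}. For the second, fix $Q$ and $0<\delta<1$, and form the functions $e_{\rho,j}$ with $\ell_0=(1-\delta)\ell$ in place of $\ell$. Let $f$ be the element of their span with $\langle f,e_{\rho,j}\rangle=\ell_0^{-1/2}p_j(0)$ for all $\rho$ and $j$. Then $1-\wt f$ vanishes to order $m_\rho$ at each $\rho\in Z$. Since the Gram matrix is $I+O_Q(1/\ell)$, on the critical line we have
$$ \wt f(s)=\sum_{\rho\in Z}\phi_\rho\bigl(\ell_0(t-\gamma)\bigr)+O_Q(1/\ell),\qquad \phi_\rho(z)=\int_0^1\sum_{j<m_\rho}p_j(0)p_j(x)\,e^{-izx}dx.$$
Here $|\phi_\rho|\le m_\rho$, $\phi_\rho(z)\ll_Q1/|z|$ and $\int|\phi_\rho|^2=2\pi m_\rho^2$. So for large $\ell$
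\be\label{low} \|\wt f\|_\omega^2\le(\Sigma+o(1))/\ell_0,\qquad |1-\wt f|\ll\log(Q+2).\ee

The quotient $(1-\wt f)/\Pi$ is the transform of a finite measure $\nu_0$ on $[0,\ell_0]$. Indeed, division by $s-\rho$ is convolution with $e^{i\gamma u}\mathbf 1_{u\ge0}$, and this keeps the support in $[0,\ell_0]$ when the transform vanishes at $\rho$. Let $\nu_1$ be given by Lemma~\ref{L3} for the length $\delta\ell$, and put $\nu=\nu_0*\nu_1\in L^2(0,\ell)$. Then
\be\label{prod} 1-sG_0\wt\nu=\wt f+(1-\wt f)(1-sF\wt\nu_1).\ee
In a fixed small neighborhood of $\rho\in Z$ on the line we have $\wt\nu_1\ll_Q1$ and, by Taylor's formula, $\wt\nu_0\ll_Q\min(\ell,|s-\rho|^{-1})^{m_\rho}$. Outside these neighborhoods $\wt\nu_0\ll_Q1$. Hence
$$\ell\,\eta^2\|\nu\|^2\ll_Q\ell\,W(\eta)+\sum_{\rho\in Z}(\eta\,\ell^{m_\rho})^2.$$
This tends to 0, because the interval $|t-\gamma|\le\eta^{1/m_\rho}$ shows that $W(\eta)\gg_Q\eta^{1/m_\rho}$. Now Lemma~\ref{L1}, \eqref{low} and \eqref{prod} give
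$$ \limsup\sqrt\ell\;d_0(A)\le\Bigl(\frac\Sigma{1-\delta}\Bigr)^{1/2}+O\Bigl(\frac{\log(Q+2)}{(1+Q)^{1/4}\,\delta^{1/2}}\Bigr).$$
Let first $Q\to\infty$ and then $\delta\to0$. \endpf

\section{Sparse sets and multiple zeros}\label{sec:sparse}

In this section we prove Theorem~\ref{T3}(b). By Proposition~\ref{P1} we may assume GRH throughout. A zero of multiplicity $m$ forces a local average of the optimal measure $\nu$ near $v$ to be of size $v^{m-1}$, for $v$ up to about $R(A)$, although $g*\nu$ is small there. We show that this requires many atoms.

\subsection{A counting lemma} From now on $T$ is large and $Y=T^{2.95}$. In this subsection and the next, $N$ is a free parameter.

\begin{lemma}\label{L4} Let $E$ be a union of $O(T)$ intervals of length $1/Y$, and let $1\le N,N'\le T^{2.01}$. The number of pairs of integers $n\asymp N$, $n'\asymp N'$ with $\log n\in E$ and $\log nn'\in E$ is $O(T^{1.94})$.
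\end{lemma}

\pf Enlarging $E$, we may assume that the intervals are disjoint. Since $N,N'=o(Y)$, the set $\mathcal A=\{n\asymp N:\log n\in E\}$ has $O(T)$ elements, and for each $n$ and each interval $I$ there is at most one $n'\asymp N'$ with $\log nn'\in I$. If there is one, we say that $n$ {\it meets} $I$. Let $\deg I$ be the number of $n\in\mathcal A$ meeting $I$. Call $(n_1,n_2,n_3)\in\mathcal A^3$ {\it rich} if at least $T^{0.82}$ intervals are met by all three entries. We will show that there are $O(T^{2.75})$ rich triples. Then $\sum_I(\deg I)^3\ll T^{3.82}$, and H\"older's inequality gives $\sum_I\deg I\ll T^{(2+3.82)/3}=T^{1.94}$.

A rich triple gives at least $T^{0.82}$ distinct integer points $z=(n_1',n_2',n_3')$, with positive coordinates $\asymp N'$, in a convex body
$$ |z_1|\le CN',\qquad |n_iz_i-n_1z_1|\le CNN'/Y\quad(i=2,3).$$
This body lies in a cylinder of length $O(N')$ and radius $O(N'/Y)$. We use Blichfeldt's inequality \cite{Bl}: if the points of an $r$-dimensional lattice in a convex body lie in no affine hyperplane, their number is at most $r!\,\mathrm{vol}/\det+r$. Our body contains $0$ and has volume $\ll N'^3/Y^2\le T^{0.13}$. So the points $z$ span only a plane or a line through $0$.

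Suppose that they span a plane, with primitive integral normal vector $k$. The lattice in this plane has determinant $|k|$, and the section of the body has area $\ll N'^2/Y\le T^{1.07}$. Hence $|k|\ll T^{0.25}$. From $k\cdot z=0$ we get $\sum k_i/n_i\ll|k|/(NY)$. If $|k_i|$ is the largest coordinate, this determines $n_i$ up to $O(1)$ in terms of $k$ and the other two entries. So there are $O(T^{0.75}\cdot T^2)$ such triples.

Suppose that they span a line. Then they are distinct positive multiples of a primitive vector $p$, and the largest multiple shows that
$$0<p_1\ll N'T^{-0.82}\le T^{1.19},\qquad |n_ip_i-n_1p_1|\ll NN'Y^{-1}T^{-0.82}\le T^{0.25}.$$
Given $n_1$ and $p_1$, each of $n_2,n_3$ divides one of $O(T^{0.25})$ positive integers of size $T^{O(1)}$. By the divisor bound there are $O(T^{1+1.19+0.5+\ep})$ such triples. \endpf

\subsection{Interpolation on a sparse set}
Put $\tau_n\phi(u)=\phi(u+\log n)$ and $\Lambda=\sum_{n\ge1}\chi(n)n^{-1/2}\tau_n$. We have $g(u)=\sum\chi(n)n^{-1/2}\xi(u-\log n)$, and $\xi'+\xi/2$ is the Dirac measure at $0$. Hence
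\be\label{dual} \int\Lambda\phi\,d\nu=\int(g*\nu)\,\bigl(\tfrac12\phi-\phi'\bigr)\,du\qquad(\phi\in C_c^\infty(\R)).\ee
To recover $\nu$ from $g*\nu$, we therefore interpolate a given function on the support of $\nu$ by a function $\Lambda\phi$.

\begin{proposition}\label{P6} Given $\ep>0$, there are constants $j$ and $c$ with the following property. Let $U\subset\R$ have at most $T$ points in $J=[v-c\log T,\,v+c\log T]$. Let $w$ be smooth and supported in $[v-2,v+2]$, with $|w^{(i)}|\le Y^i$ for $0\le i\le j$. Then $w=\Lambda\phi+w^*$ on $U$, where $\phi$ and $w^*$ are smooth, $\phi$ is supported in $J$, and
$$ \|\phi\|+\|\phi'\|\ll T^{1.975+\ep},\qquad |w^*(u)|+|{w^*}'(u)|\ll T^{-9}(1+|u-v|)^{-2}.$$
\end{proposition}

\pf Let $X=T^{3.05}$, and fix a smooth $\psi$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. We truncate $\Lambda$ and apply the usual M\"obius mollifier, setting
$$ \Lambda_1=\sum_n\frac{\chi(n)\psi(n/X)}{\sqrt n}\,\tau_n,\qquad M=\sum_{n\le\sqrt T}\frac{\mu(n)\chi(n)}{\sqrt n}\,\tau_n,\qquad D=\Lambda_1M-1=\sum_n\frac{b_n}{\sqrt n}\,\tau_n.$$
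Then $b_n\ll T^\ep$, and $b_n=0$ unless $T^{1/2}<n\le2T^{3.55}$. A smooth dyadic partition of unity splits $D$ into $O(\log T)$ pieces $D_N$, in which $n\asymp N$. By \eqref{partial} and partial summation, the Fourier multipliers of $M$ and $D$ are $\ll(T|s|)^\ep$. The same is true of $D_N$, whose multiplier is that of $D$ convolved with a function whose modulus is fixed and rapidly decreasing.

Choose a smooth $\theta$ that equals 1 on $U\cap J$, satisfies $\theta^{(i)}\ll_iY^i$, and is supported in a union $E$ of $O(T)$ intervals of length $1/Y$. In terms of the norms $\|f\|_{(i)}=\sum_{l\le i}Y^{-l}\|f^{(l)}\|$ we then have
\be\label{step} \|Mf\|_{(i)}+\|\theta D_Nf\|_{(i)}\ll_iT^\ep\|f\|_{(i+1)}.\ee
The main point is that five steps together gain a power of $T$:
\be\label{five} \|(\theta D)^5f\|_{(i)}\ll_iT^{-0.004}\,\|f\|_{(i+5)}\qquad\text{if $f$ is smooth and supported in $E$.}\ee

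To prove this, expand $(\theta D)^5$ into products $\theta D_{N_1}\cdots\theta D_{N_5}$. By \eqref{step} it suffices to find in each product a block $\mathcal B$ of consecutive factors with $\|\mathcal Bf\|_{(i)}\ll T^{-0.005+\ep}\|f\|_{(i)}$ for $f$ supported in $E$. If some $N_l\ge T^{2.01}$, take this single factor and put $x=N_l$. Otherwise take the shortest initial block with $x=N_1\cdots N_r\ge T^{2.01}$; it exists because $N_1\cdots N_5\gg T^{2.5}$. By the divisor bound,
$$ |\mathcal Bf(u)|\ll T^\ep x^{-1/2}\sum_{n\asymp x}\mathbf 1_E(u)\,|f(u+\log n)|.$$
For a given $u$ there are $\ll T(1+x/Y)$ integers $n\asymp x$ with $u\pm\log n\in E$. So Schur's test bounds the $L^2$ norm of $\mathcal B$, on functions supported in $E$, by $O(T^{1+\ep}x^{-1/2}(1+x/Y))$. This is $O(T^{-0.005+\ep})$ if $x\le T^{3.89}$.

If $x>T^{3.89}$, then the block is of the second kind, and both $N=N_1\cdots N_{r-1}$ and $N'=N_r$ are less than $T^{2.01}$. Keeping the last factor $\theta$, we have
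$$ |\mathcal Bf(u)|\ll T^\ep x^{-1/2}\sum_{n\asymp N,\ n'\asymp N'}\mathbf 1_E(u)\,\mathbf 1_E(u+\log n)\,|f(u+\log nn')|.$$
For fixed $u$ there are $O(T^{1.94})$ non-zero terms, by Lemma~\ref{L4} applied to $E-u$. The same holds for fixed $u'=u+\log nn'$, by the lemma applied to $u'-E$ with $N$ and $N'$ interchanged. Schur's test now gives the bound $O(T^{1.94+\ep}x^{-1/2})=O(T^{-0.005+\ep})$. By Leibniz's rule, $Y^{-i}(\mathcal Bf)^{(i)}$ satisfies the same two pointwise bounds with $\sum_{l\le i}Y^{-l}|f^{(l)}|$ in place of $|f|$. This proves \eqref{five}.

Now put $f_i=(-\theta D)^i(\theta w)$ and $\phi=M\sum_{i<k}f_i$. Here $k$ is a large absolute constant, and $j$ and $c$ are large in terms of $k$. The function $\phi$ and all the $f_i$ and $Df_i$ $(i\le k)$ are then supported in $J$. On $U$ we therefore have $f_0=w$ and $\Lambda_1Mf_i=f_i+Df_i=f_i-f_{i+1}$, so that
$$ w=\Lambda\phi+w^*\ \text{ on }U,\qquad\text{where } w^*=f_k-(\Lambda-\Lambda_1)\phi.$$
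Since $\|f_0\|_{(j)}\ll(T/Y)^{1/2}$, estimate \eqref{step} gives $\|\phi\|_{(j-k)}\ll T^\ep(T/Y)^{1/2}$. In particular $\|\phi\|+\|\phi'\|\ll T^\ep(TY)^{1/2}=T^{1.975+\ep}$, and $\phi^{(i)}\ll Y^{i+1}$ for $i<j-k$. By \eqref{five} we can choose $k$ so that $\|f_k\|_{(2)}\ll T^{-16}$. Then $f_k$ and $f_k'$ are $O(T^{-10})$, which suffices because they vanish outside $J$.

It remains to bound $(\Lambda-\Lambda_1)\phi(u)=\sum\chi(n)\Psi(n)$, where $\Psi(x)=(1-\psi(x/X))x^{-1/2}\phi(u+\log x)$. This is zero for $u>\max J$. Otherwise $\Psi$ is supported in $x\ge x_0:=\max(X,e^{\min J-u})$, and $\Psi^{(i)}(x)\ll Y(Y/x)^i$. As $\chi$ is periodic with mean zero, Poisson summation gives
$$ \sum\chi(n)\Psi(n)\ll\int|\Psi^{(400)}|\,dx\ll Yx_0\,(Y/x_0)^{400}.$$
The derivative in $u$ satisfies the same bound with one more factor $Y$. Both bounds are $O(x_0^{-9})$ because $Y\le x_0^{0.97}$. This is enough, since $x_0\ge T^3$ and $1+|u-v|\ll\log x_0$. \endpf

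\subsection{Proof of Theorem \ref{T3}\textup{(b)}}
Let $|A|\le K$ with $K$ large. Let $\nu$ be the optimal measure and $f=g*\nu$, so that $\|f\|\le1$ and $\|\xi-f\|=d:=d(A)$. Let $\mathcal N$ be the supremum of $|\int w\,d\nu|$ over all $C^1$ functions $w$ with $|w|,|w'|\le1$ that are supported in an interval of length 2. It is finite. If $U=U(A)$ and $w$ satisfy the hypotheses of Proposition~\ref{P6}, then \eqref{dual} and a partition of unity applied to $w^*$ give
\be\label{obs} \Bigl|\int w\,d\nu\Bigr|\ll T^{1.975+\ep}\,\|f\|_{L^2(J)}+T^{-9}\mathcal N.\ee

We first deduce that
\be\label{apriori} \mathcal N\ll K^2.\ee
Let $w$ be as in the definition of $\mathcal N$, and put $Y_i=T_i^{2.95}=2^iK^{2.95}$. Smoothing $w$ at the scales $1/Y_i$ and taking differences, we get a uniformly convergent expansion $w=\sum_{i\ge0}w_i$ with $w_0^{(l)}\ll_lY_0^l$ and $w_i^{(l)}\ll_lY_i^{l-1}$ for $i\ge1$. Since $T_i\ge K$, we may apply \eqref{obs} to each piece. Summing gives $\mathcal N\ll K^2+K^{-9}\mathcal N$, which implies \eqref{apriori}.

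Now let $\rho=\frac12+i\gamma$ have multiplicity $m$; constants may depend on $\rho$. Let $k(u)$ be a smooth function equal to $0$ for $u\le0$ and to $u^{m-1}e^{i\gamma u}$ for $u\ge1$, and put $\Phi=g*k$. The convolution of $g$ with $u^{m-1}e^{i\gamma u}$ $(u\in\R)$ is zero, because $G$ vanishes to order $m$ at $\rho$. Subtracting it, we see that $\Phi$, which vanishes for $u\le0$, is $O(e^{-u/2})$ together with each of its derivatives. On the other hand, as $v\to\infty$,
$$ \int\Phi(v-u)\,d\nu(u)=(f*k)(v)=v^{m-1}e^{i\gamma v}\bigl(1/\rho+o(1)\bigr)+O(d\,v^{m-1/2}),$$
where the main term comes from $\xi*k$. Put $V=\min(c_1d^{-2},K^{2/3})$ with a small constant $c_1$. We may assume that $V\ge\log^3K$, since otherwise $R(A)\ll\log^3K$. Then the last integral is $\gg V^{m-1}$ in absolute value for $V\le v\le2V$.

Let $J_v=[v-\log^2K,v+\log^2K]$ and $T=4K(\log K)^2/V\ge K^{1/3}$. The $v\in[V,2V]$ for which $J_v$ contains at most $T$ points of $U(A)$ form a set of measure at least $V/2$. For such $v$, split $\Phi(v-u)$ by a smooth partition of unity into pieces supported in intervals of length 2. Apply \eqref{obs} to the pieces within $10\log K$ of $v$, and \eqref{apriori} to the others. This gives
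$$ V^{m-1}\ll T^{1.975+\ep}\,\|f\|_{L^2(J_v)}+K^{-1},$$
and the last term can be dropped. We square and integrate over $v$, using $\int_{V/2}^\infty|f|^2\ll d^2+e^{-V/2}\ll1/V$. The result is $V^{2m}\ll T^{3.95+2\ep}\log^2K$, whence $V^{2m+3.95}\ll K^{3.95+3\ep}$. For small $\ep$ it follows that $V\ll K^{1.98/(m+1.98)}=o(K^{2/3})$. Therefore $V=c_1d^{-2}\asymp R(A)$, and the theorem is proved. \endpf

\section{The connection with negative moments}\label{sec:neg}

In this section we prove Theorem~\ref{T4}. The lower bounds in parts (a) and (b) each make $R(A)$ unbounded, so by Proposition~\ref{P1} we may again assume GRH. The variable $s$ lies on the critical line.

\medskip\noindent{\it Proof of} (b). If $\vt\ge p$, the bound follows from Propositions~\ref{P4} and~\ref{P5} with $\lambda$ small. (It is trivial for $\ell(A)<1$ or $h(A)>1$, as $R(A)\ge\pi/4$.)

For the converse we use geometric progressions. If $r=e^{2\pi/T}$ is rational, then a multiple $A$ of $\{1,r,\dots,r^{K-1}\}$ consists of integers, and for large $K$ the hypothesis gives $d(A)^2\ll T^{\ep-p}$. The optimal measure satisfies $\wt\nu(s+iT)=\wt\nu(s)$. Let $T_0$ be large, let $T_0<T<2T_0$, and put
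$$ E=\{s:|t|\le T_0/2,\ |G(s)|\le1/(4T_0)\},\qquad E_T=\{s\in E:|L(s+iT)|>\tfrac12\}.$$
Let $s\in E_T$. If $|\wt\nu(s)|\le2T_0/|s|$, then $|1-L\wt\nu|\ge\frac12$ at $s$. Otherwise $|1-L\wt\nu|\ge T_0/|s|-1\gg|s+iT|/|s|$ at $s+iT$. Hence $d(A)^2\gg\omega(E_T)$.

Moving the path to $\sigma=2$ shows that $\int_{T_0}^{2T_0}L(s+iT)\,dT=T_0+O(T_0^{1/3})$ for $s\in E$. The integrand is $O(T_0^\ep)$, so each $s\in E$ lies in $E_T$ for a set of $T$ of measure $\gg T_0^{1-\ep}$. Thus $\omega(E_T)\gg T_0^{-\ep}\omega(E)$ for some $T$. By Fatou's lemma $\omega(E_T)$ is lower semicontinuous in $T$, so we may take $e^{2\pi/T}$ rational. We obtain
$$\omega\{|G|\le1/(4T_0)\}\ll\omega(E)+1/T_0\ll T_0^{2\ep-p},$$
and therefore $\vt\ge p$. \endpf

\noindent{\it Proof of} (a). If $\vt>0$, apply (b) to a geometric progression with $K$ terms and mesh $\asymp K^{-1/(1+\vt)}$. This gives $R^*(K)\gg K^{\vt/(1+\vt)-\ep}$.

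Conversely, let $0<\delta\le1$, and suppose that for each large $K$ there is a set with $|A|\le K$ and $d(A)^2\ll y:=K^{-\delta}$. By \eqref{apriori} and a partition of unity, its optimal measure satisfies $\wt\nu(s+y)\ll K^2|s|/y$. Each of the inequalities
$$ |s|\le1/y,\qquad |L(s+y)\,\wt\nu(s+y)|\ge\tfrac12,\qquad |L(s+y)|\le e\,|L(s)|$$
holds outside a set of $\omega$-measure $O(y)$. This is clear for the first. For the second it holds because the $L^2$ norm of a function in $H^2$ decreases as the line moves to the right. For the third, integrate \eqref{LL} horizontally: as in Lemma~\ref{L2}, the function $\log^+|L(s+y)/L(s)|$ has mean square $O(y)$. The three inequalities together give $|G(s)|\gg y^3K^{-2}\ge K^{-5}$. So $\omega\{|G|<cK^{-5}\}\ll K^{-\delta}$ for some $c>0$, and $\vt\ge\delta/5$. \endpf

\noindent{\it Proof of} (c). For fixed $0<\delta<1$, the set $A_K\cap[a_K^\delta,a_K]$ has length $\ell\sim(1-\delta)\log a_K\asymp K^\alpha$ and mesh $\ll_\delta K^{\alpha-1}$. Taking $\lambda$ small, we have $W(\eta)\ll K^{\alpha-1+\ep}$. If $\alpha<\frac12$, then $\ell\,W(\eta)\to0$, and we conclude as in the proof of Theorem~\ref{T2}. If $\alpha\ge\frac12$, then Proposition~\ref{P4} gives $R_K\gg K^{1-\alpha-\ep}$. In the other direction, put $X=K^{1-\alpha+\ep}$. Only $O(K^{1-\alpha}\log K)$ terms lie in $[a_K/3X,a_K]$, so Proposition~\ref{P2}(ii) gives $R_K\ll K^{1-\alpha+2\ep}$. \endpf

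\section{Other odd Dirichlet characters}\label{sec:other}

Finally, let $\chi$ be any odd real primitive character, of conductor $q$. Define $c_{m,n}$ with the factor $q/\pi$ in place of $4/\pi$, and give $\hC_A$ the border entries $qL(1)a/\pi$ $(a\in A)$ and the corner entry $qN/\pi$. The Gram matrix in Proposition~\ref{P1} is then $\frac\pi{qN}\hC_A$, so that $d(A)^2=\pi/(qR(A))$.

Theorems \ref{T1}--\ref{T4} remain true, with $\pi/4$ replaced by $\pi/q$ and with constants depending on $q$. Apart from this normalization, the conductor entered the proofs in only two places. In Proposition~\ref{P2}(i) and the proof of Theorem~\ref{T1}, we replace 3 and 5 by two primes not dividing $q$ and lengthen the intervals accordingly. In Proposition~\ref{P2}(ii) and its applications, we use squarefree integers prime to $q$ and replace $X/4$ by a smaller multiple of $X$. Everywhere else we used only that $\chi$ is completely multiplicative and periodic with mean zero, together with the general facts about $L$-series recalled in Section~\ref{sec:prop}.

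\end{document}
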